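# Transformations of hypergeometric series of arbitrary order: a criterion and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maier extended Whipple's quadratic and Bailey's two cubic transformations of ${}_3F_2$ to nine families of identities $F(\varphi(x))=A(x)\tilde F(x)$ in which $\tilde F$ has arbitrarily high order. We prove one transformation theorem that contains all nine. It allows any polynomial weight, any integer shifts of the parameters, and any rational map satisfying explicit congruences. We also prove a converse for series of every order. If the reduced equation of $F$ is Lie-irreducible of order at least 3, then a transformation of degree at least 2 exists only when $F$ is a polynomially weighted ${}_3F_2$. Exactly nine maps occur, of degrees 2, 3, 4, 6 and 9, and we determine the parameters for each.

## 1. Introduction

Let $\mathbf a=(a_1,\dots,a_p)$ and $\mathbf b=(b_1,\dots,b_p)$, with $b_1=1$ and no entry in $\mathbb Z_{\le0}$. Write $(\mathbf a)_n=\prod_i(a_i)_n$ and $\theta=t\,d/dt$. A *hypergeometric series* is
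$$
F(\mathbf a;\mathbf b\,|\,P\,|\,t)=\sum_{n\ge0}\frac{(\mathbf a)_n}{(\mathbf b)_n}P(n)\,t^n=P(\theta)\,{}_pF_{p-1}(\mathbf a;b_2,\dots,b_p;t),
$$
where the *weight* $P$ is a nonzero polynomial. A weight of degree $N$ amounts to $N$ extra parameter pairs $(1+\xi;\xi)$, the $\xi$ being its negated roots.

Let $\varphi$ be a nonconstant rational function with $\varphi(0)=0$. A *transformation of $F$ along $\varphi$* is an identity
$$
F(\varphi(x))=A(x)\,\tilde F(x)\tag{1}
$$
near $x=0$. Here $A$ is a finite product of complex powers of rational functions, and $\tilde F$ is a hypergeometric series of any order.

### Previous results

When both sides have order 2, transformations were classified by Goursat [G] and Vidūnas [V]. Kato [K] determined the pull-back transformations of third-order equations, under assumptions that ensure irreducibility and exclude logarithms.

For higher orders, particular families are known.

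- Miller and Paris [MP] inserted arbitrary weights into the linear and two quadratic transformations of ${}_2F_1$.
- Maier [M] treated the maps of Whipple and Bailey. For each map he transformed a ${}_3F_2$ of parametric excess $\frac12+k$, a ${}_4F_3$ with one pair $(d+k;d)$, and a ${}_3F_2$ of excess $-\frac12-k$, where $k\ge0$.
- Mishev [Mi] gave further extensions of Whipple's transformation and its companion.
- Karp [Ka] and Karp and Shukla [KS] studied weighted forms of the identities of Euler and Clausen.

### What is new

Theorem 1 gives a criterion for (1), valid for every map and every weight. It also gives the prefactor, the new parameters and the degree of the new weight. Corollary 3 specializes it to Maier's nine families, their extensions, and new families of degrees 4, 6 and 9.

Theorem 2 classifies the identities (1) with no bound on the order of either side. To my knowledge, no such converse was known.

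I claim no novelty for the maps themselves, which occur up to Möbius transformations in [G, V]. Nor do I claim it for the special cases with a plain ${}_3F_2$ on both sides, which are the subject of [K].

The proofs use Levelt's rigidity theorem [BH] and a Riemann–Hurwitz count in the tradition of [G, V]. Lemma 4 is an analogue, in any order, of a second-order theorem of Eremenko and Tarasov [ET], and is proved differently.

## 2. Statement of results

Call two $r$-tuples $\alpha,\beta$ *disjoint* if $\alpha_i-\beta_j\notin\mathbb Z$ for all $i,j$. Put
$$
L(\alpha;\beta)=\prod_i(\theta+\beta_i-1)-t\prod_i(\theta+\alpha_i),\qquad S(\alpha;\beta)=\sum\beta_i-\sum\alpha_i-1 .
$$

Given $F=F(\mathbf a;\mathbf b|P|t)$, delete pairs $a_i,b_j$ with $a_i-b_j\in\mathbb Z$ as long as possible. What remains is a disjoint pair $(\alpha;\beta)$, well defined modulo $\mathbb Z$. We call it the *core* of $F$, and call its length $r$ the *rank* of $F$.

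The monodromy representation $H$ of $L(\alpha;\beta)$ is irreducible. We call $F$ and $H$ *Lie-irreducible* if $H$ stays irreducible on every subgroup of finite index. This fails only when the monodromy group is imprimitive or finite modulo scalars; those cases are described in [BH, §§5–7].

Call a list of numbers *$e$-linked* if they are pairwise incongruent modulo $\mathbb Z$ but all become congruent after multiplication by $e$. For example,
$$
\Delta(a)=\left(\tfrac a3,\tfrac{a+1}3,\tfrac{a+2}3\right)
$$
is 3-linked. An $e$-linked list has at most $e$ entries.

Let $e_c$ be the ramification index of $\varphi$ at $c\in\mathbb P^1$. Call $c$ *ordinary* if $c\ne0,1,\infty$. Put $\rho(0)=(1-\beta_i)_i$, $\rho(\infty)=(\alpha_i)_i$ and $S=S(\alpha;\beta)$.

**Definition.** The map $\varphi$ is *admissible* for $(\alpha;\beta)$ if the following hold.

- **(A1)** If $c$ is ordinary and $\varphi(c)\in\{0,\infty\}$, then $\rho(\varphi(c))$ is $e_c$-linked.
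- **(A2)** If $c$ is ordinary and $\varphi(c)=1$, then $(0,S)$ is $e_c$-linked.
- **(A3)** If $\varphi(1)\in\{0,\infty\}$, then some $r-1$ entries of $\rho(\varphi(1))$ are $e_1$-linked.

These conditions depend only on the parameters modulo $\mathbb Z$.

Let $\varphi$ be admissible and let $\deg P=N$. Put $s=S-N$ and $\rho(1)=(0,\dots,0,s)$. Put $\rho(\tau)=(0,\dots,0)$ for $\tau\ne0,1,\infty$. We define numbers $\mu_c$ as follows; each minimum is over numbers that differ by integers.

- For ordinary $c$, let $\mu_c$ be the least entry of $e_c\rho(\varphi(c))$.
- Let $\rho_*$ be the entry of $\rho(\varphi(1))$ omitted in (A3), or its last entry if $\varphi(1)\notin\{0,\infty\}$. Let $\mu_1$ be the least value of $e_1\rho$ over the other $r-1$ entries $\rho$.

Only finitely many $\mu_c$ are nonzero. With $c$ running over $\mathbb C\setminus\{0\}$, set
$$
\begin{gathered}
A(x)=\prod_c(1-x/c)^{\mu_c},\qquad m=\sum_c\mu_c,\\
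\alpha_i'=m+e_\infty\rho_i(\varphi(\infty)),\qquad \beta_i'=1+e_0(\beta_i-1),\\
s'=e_1\rho_*-\mu_1,\qquad D=S(\alpha';\beta')-s'.
\end{gathered}\tag{2}
$$

**Theorem 1.** Let $F=F(\alpha;\beta|P|t)$, where $\alpha,\beta$ are disjoint $r$-tuples and $r\ge2$.

(a) Suppose that $\varphi$ is admissible and that $\alpha',\beta'$ are disjoint. Then $D\in\mathbb Z_{\ge0}$, and there is a polynomial $Q$ of degree at most $D$ such that
$$
F(\alpha;\beta\,|\,P\,|\,\varphi(x))=A(x)\,F(\alpha';\beta'\,|\,Q\,|\,x).\tag{3}
$$
If $s'\notin\mathbb Z$, then $\deg Q=D$, unless $\varphi(1)=0$ and $P(\rho_*)=0$, or $\varphi(1)=\infty$ and $P(-\rho_*)=0$.

(b) Suppose that $F$ is Lie-irreducible. Then $F$ has a transformation along $\varphi$ if and only if $\varphi$ is admissible. In that case $\alpha',\beta'$ are automatically disjoint.

Thus one transformation of a Lie-irreducible ${}_rF_{r-1}$ of rank $r$ yields one for every weight and every integer shift of its parameters. For $r=2$ this extends the Miller–Paris formulas to every Lie-irreducible identity of the form (1) in [G, V], including those of degrees 3, 4 and 6.

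Once its degree is bounded, $Q$ is given by interpolation, as in [Ka]:
$$
Q(n)=\sum_{i=0}^D\binom ni\sum_{j=0}^i(-1)^{i-j}\binom ij\,\frac{(\beta')_j}{(\alpha')_j}\,[x^j]\frac{F(\varphi(x))}{A(x)}.\tag{4}
$$

**Theorem 2.** Let $F$ be a Lie-irreducible hypergeometric series of any order, with core $(\alpha;\beta)$ of rank $r\ge3$. Let $\deg\varphi\ge2$. Then $F$ has a transformation along $\varphi$ if and only if all three of the following hold.

1. $r=3$, and $F=F(\alpha;\beta|P|t)$ for some polynomial $P$ and some representatives $\alpha,\beta$ of the core.
2. $S(\alpha;\beta)\in\frac12+\mathbb Z$.
3. $\varphi$ appears in Table 1, and $(\alpha;\beta)$ satisfies the condition in its row.

In that case (3) is such a transformation, and every $\tilde F$ occurring in (1) is also a weighted ${}_3F_2$.

**Table 1.**

| Row | $\varphi$ | Numerator of $1-\varphi$ | Condition |
|---|---|---|---|
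| 2 | $\dfrac{-4x}{(1-x)^2}$ | $(1+x)^2$ | two $\alpha_i$ are 2-linked |
| 3a | $\dfrac{-27x}{(1-4x)^3}$ | $(1-x)(1+8x)^2$ | $\alpha$ is 3-linked |
| 3b | $\dfrac{27x^2}{(4-x)^3}$ | $(1-x)(8+x)^2$ | $\alpha$ is 3-linked |
| 4a | $\dfrac{64x(1-x)^3}{(1+8x)^3}$ | $(1-20x-8x^2)^2$ | $\alpha$ is 3-linked; two $\beta_i$ are 3-linked |
| 4b | $\dfrac{-x(8+x)^3}{64(1-x)^3}$ | $(8+20x-x^2)^2$ | $\beta$ is 3-linked; two $\alpha_i$ are 3-linked |
| 4c | $\dfrac{16x(1-x)^2}{(1+x)^4}$ | $(1-6x+x^2)^2$ | $\alpha$ is 4-linked; two $\beta_i$ are 2-linked |
| 6 | $\dfrac{108x(1-x)^4}{(1+14x+x^2)^3}$ | $(1+x)^2(1-34x+x^2)^2$ | $\alpha$ is 3-linked; two $\beta_i$ are 4-linked |
| 9 | $\dfrac{27(4y^2+13y+32)}{4(y^3+4y^2+10y+6)^3}$ | $y(2y^4+12y^3+42y^2+70y+63)^2$ | $\alpha$ is 3-linked; $\beta$ is 7-linked |

In row 9, $y=8(1-x)/(\bar\eta-\eta x)$, where $\eta$ is either root of $4\eta^2+13\eta+32=0$. This row therefore contains two maps. Section 8 shows that every row occurs and that Lie-irreducibility cannot be dropped.

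Here is an explicit family for each row. Let $C(x)$ and $B(x)$ be the squarefree polynomials with constant term 1 whose roots are, respectively, the finite poles of $\varphi$ and the double zeros of $1-\varphi$.

**Corollary 3.** Let $k\in\mathbb Z$, let $P$ be any polynomial of degree $N$, and put $\nu=\max(0,2N-2k-1)$. Then (3) holds with $A=C^aB^{-\nu}$, $\deg Q\le D$, and the data below. Here $\beta'=\beta$, except that $\beta'=2\beta-1$ in row 3b. The only restriction is that no entry of $\beta,\alpha',\beta'$ lies in $\mathbb Z_{\le0}$.

| Row | $\alpha$ | $\beta_2,\beta_3$ | $m$ | $\alpha'-m$ | $D$ |
|---|---|---|---|---|---|
| 2 | $\frac a2,\frac{a+1}2,\ b+c-a-1-k$ | $b,\ c$ | $a-\nu$ | $1-\beta$ | $2k+3\nu$ |
| 3a | $\Delta(a)$ | $b,\ a-b+\frac32+k$ | $a-\nu$ | $2-2\beta$ | $2k+3\nu+N$ |
| 3b | $\Delta(a)$ | $b,\ a-b+\frac32+k$ | $a-\nu$ | $1-\beta$ | $2k+3\nu+N$ |
| 4a | $\Delta(a)$ | $\frac23,\ a+\frac56+k$ | $a-2\nu$ | $\alpha$ | $4k+6\nu$ |
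| 4b | $\frac a3,\frac{a+1}3,\ \frac{1-4a}6-k$ | $\frac13,\ \frac23$ | $a-2\nu$ | $\alpha$ | $4k+6\nu$ |
| 4c | $\frac a4,\frac{a+1}4,\frac{a+2}4$ | $\frac12,\ \frac{3a+3}4+k$ | $a-2\nu$ | $1-\beta$ | $4k+6\nu$ |
| 6 | $\Delta(a)$ | $\frac34,\ a+\frac34+k$ | $2a-3\nu$ | $1-\beta$ | $6k+9\nu$ |
| 9 | $\Delta(a)$ with $a=\frac1{14}-k$ | $\frac57,\ \frac67$ | $3a-4\nu$ | $1-\beta$ | $8k+12\nu+N$ |

Maier's nine families are rows 2, 3a and 3b in three special cases:

- $P=1$ and $k\ge0$;
- $P(n)=(n+d)_k/(d)_k$ and $k\ge0$;
- $P=1$ and $k<0$.

In these cases [M] also gives closed forms or recurrences for $Q$. In those three rows, the range $N\le k$ follows from [M] by linearity.

As an example outside those rows, take row 4a with $P=1$ and $k\ge0$:
$$
{}_3F_2\!\left(\begin{matrix}\frac a3,\frac{a+1}3,\frac{a+2}3\\ \frac23,\ a+k+\frac56\end{matrix}\,\middle|\,\frac{64x(1-x)^3}{(1+8x)^3}\right)
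=(1+8x)^a\sum_{n\ge0}\frac{(4a)_{3n}\,Q(n)\,x^n}{27^n\,n!\,(\frac23)_n\,(a+k+\frac56)_n}.
$$
For generic $a$ we have $\deg Q=4k$, so this is a quartic transformation to a ${}_{3+4k}F_{2+4k}$.

## 3. Standard facts on monodromy

Let $\Pi=\pi_1(\mathbb C\setminus\{0,1\})$, with base point a small negative number. Take the usual generators, the loop around $\infty$ being reached along the negative axis. In any representation, write $M_0,M_1,M_\infty$ for their images, with $M_0M_1M_\infty=1$. An operator is *cyclic* if it has one Jordan block for each eigenvalue.

We use two classical results [BH, §§2–3].

**(H1)** The operator $L(\alpha;\beta)$ is Fuchsian. Its exponents are $1-\beta_i$ at $0$, $\alpha_i$ at $\infty$, and $0,1,\dots,r-2,S$ at $1$. It has $r-1$ independent solutions holomorphic at $1$ (Pochhammer). Hence $\operatorname{rank}(M_1-1)\le1$.

**(H2)** A representation with $\operatorname{rank}(M_1-1)=1$ is irreducible if and only if $M_0^{-1}$ and $M_\infty$ have no common eigenvalue. In that case $M_0$ and $M_\infty$ are cyclic, and their characteristic polynomials determine the representation up to isomorphism (Levelt).

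If $M_1=1$, then $M_0^{-1}=M_\infty$. The irreducible representations with $M_1=1$ are the monodromies of the functions $t^\gamma$. We call them *Kummer characters*.

We also use the following elementary fact.

**(H3)** Let $M$ be cyclic and invertible. The $\lambda$-eigenspace of $M^e$ has dimension equal to the number of distinct eigenvalues $\xi$ of $M$ with $\xi^e=\lambda$. In particular, this dimension is at most $e$.

On $H$, the operator $M_1$ is a nontrivial unipotent if $S\in\mathbb Z$. Otherwise it is conjugate to $\operatorname{diag}(1,\dots,1,e^{2\pi iS})$. Put $M_\tau=1$ for $\tau\neq0,1,\infty$. For $r\ge2$, it follows from (H3) that admissibility is equivalent to the following condition on $H$:
$$
\begin{gathered}
M_{\varphi(c)}^{e_c}\ \text{is scalar for every ordinary }c,\\
M_{\varphi(1)}^{e_1}\ \text{has an eigenspace of codimension at most }1.
\end{gathered}\tag{5}
$$

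## 4. Recognizing a weighted series

For a local coordinate $z$, let $\mathcal O=\mathbb C\{z\}$ and $\mathcal O_\rho=z^\rho\mathcal O[\log z]$. A space of functions *has exponents at least* $(\rho_1,\dots,\rho_r)$ at a point if it has a basis $w_i\in\mathcal O_{\rho_i}$ there.

At the point 1, define
$$
\mathcal N_\sigma=\begin{cases}\mathcal O+z^\sigma\mathcal O,&\sigma\notin\mathbb Z,\\ z^{\min(\sigma,0)}\mathcal O+z^{\max(\sigma,0)}\mathcal O\log z,&\sigma\in\mathbb Z.\end{cases}
$$
The quotient $\mathcal N_\sigma/\mathcal N_{\sigma+1}$ is a line. It is spanned by $z^\sigma\log z$ if $\sigma\in\mathbb Z_{\ge0}$, and by $z^\sigma$ otherwise. Both $\partial=d/dz$ and $\theta$ map this line isomorphically onto $\mathcal N_{\sigma-1}/\mathcal N_\sigma$. The operator $z\partial$ acts on it by $\sigma$.

**Lemma 4.** Let $\alpha,\beta$ be disjoint $r$-tuples with $r\ge2$, and let $E$ be the solution space of $L(\alpha;\beta)$. Let $W$ be a space of multivalued holomorphic functions on $\mathbb C\setminus\{0,1\}$, and let $T:E\to W$ be an isomorphism commuting with analytic continuation. Let $\sigma\in S+\mathbb Z$. Suppose that:

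1. $W$ has exponents at least $(1-\beta_i)$ at $0$ and at least $(\alpha_i)$ at $\infty$;
2. at $1$, $W$ lies in $\mathcal N_\sigma$ and contains $r-1$ independent holomorphic functions.

Then $T=Q(\theta)$ for a polynomial $Q$ with $\deg Q\le S-\sigma$. Equality holds if and only if $W\not\subset\mathcal N_{\sigma+1}$.

Conversely, let $Q\neq0$ be a polynomial. Then $Q(\theta)$ is injective on $E$, and $Q(\theta)E$ satisfies conditions 1 and 2 with $\sigma=S-\deg Q$.

*Proof.* Since $E$ is irreducible, an equivariant map from $E$ to multivalued functions is either zero or injective. Let $\mathcal H_\sigma$ consist of the zero map and of those injective equivariant maps whose image satisfies conditions 1 and 2.

*Step 1: $\mathcal H_\sigma$ is a vector space, and $\dim\mathcal H_\sigma/\mathcal H_{\sigma+1}\le1$.*

Work at $0$ or $\infty$, with local monodromy $M$ and exponents $\rho_i$. For $\rho\in\mathbb C$, put
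$$
n(\rho)=\#\{i:\rho_i-\rho\in\mathbb Z_{\ge0}\},\qquad E_\rho=\ker(M-e^{2\pi i\rho})^{n(\rho)}.
$$
We claim that for injective $T$, condition 1 at this point is equivalent to $T(E_\rho)\subset\mathcal O_\rho$ for all $\rho$.

If condition 1 holds, then $T^{-1}(\mathcal O_\rho)$ is an $M$-stable subspace of a single Jordan block, of dimension at least $n(\rho)$. It therefore contains $E_\rho$. For the converse, take a Jordan basis. Thus condition 1 is linear in $T$.

At $1$, the fixed space $E^{M_1}$ has dimension $r-1$. Fix $v\in E\setminus E^{M_1}$. Condition 2 says that $T(E^{M_1})\subset\mathcal O$ and $Tv\in\mathcal N_\sigma$. This is also linear in $T$. The map $T\mapsto Tv$ embeds $\mathcal H_\sigma/\mathcal H_{\sigma+1}$ in the line $\mathcal N_\sigma/\mathcal N_{\sigma+1}$.

*Step 2: $\theta^j\in\mathcal H_{S-j}\setminus\mathcal H_{S-j+1}$ for all $j\ge0$.*

The operator $\theta$ preserves each $\mathcal O_\rho$ at $0$ and $\infty$, and preserves $\mathcal O$ at $1$. By (H1) it suffices to show that $v\in\mathcal N_S\setminus\mathcal N_{S+1}$. This is clear if $S\notin\mathbb Z$.

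If $S\in\mathbb Z$, then $v=h+u\log z$ with $h$ meromorphic and $0\ne u\in E^{M_1}$. So $v\in\mathcal N_\sigma\setminus\mathcal N_{\sigma+1}$ for some integer $\sigma$. Up to a unit, $L$ has the form
$$
z\partial^r+(r-1-S+O(z))\,\partial^{r-1}+\cdots
$$
with holomorphic coefficients. Hence $0=Lv\equiv(\sigma-S)\partial^{r-1}v$ modulo $\mathcal N_{\sigma-r+2}$. This forces $\sigma=S$.

*Step 3: $\mathcal H_\sigma=0$ if $\sigma-S>0$.*

Let $0\neq T\in\mathcal H_\sigma$, and let $\Omega\ne0$ be the Wronskian of $T(E)$. At $0$ it lies in $\mathcal O_{\lambda}$, where $\lambda=\sum(1-\beta_i)-\binom r2$. At $\infty$ it lies in $\mathcal O_{\sum\alpha_i+\binom r2}$.

At $1$ it lies in $\mathcal O_{\sigma-r+1}$, as the following three cases show.

- If $\sigma\notin\mathbb Z$, choose $v$ to be an eigenvector of $M_1$. Then $Tv\in z^\sigma\mathcal O$.
- If $\sigma\in\mathbb Z$ and $\sigma\le r-1$, the row of $Tv$ lies in $\mathcal O_{\sigma-r+1}$ and the other rows are holomorphic.
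- If $\sigma\in\mathbb Z$ and $\sigma>r-1$, all entries lie in $\mathcal O[\log z]$. One basis element can be taken to be $(M_1-1)Tv\in z^\sigma\mathcal O$.

Since $\Omega$ is an eigenfunction of the monodromy, it contains no logarithms. Therefore $\Omega\,t^{-\lambda}(t-1)^{r-1-\sigma}$ is entire. It is $O(t^{S-\sigma})$ at $\infty$, so $\sigma-S\le0$.

The three steps show that $1,\theta,\dots,\theta^j$ is a basis of $\mathcal H_{S-j}$. All the assertions follow. ∎

## 5. Proof of Theorem 1(a) and Corollary 3

Let $U$ be the solution space of $L(\alpha;\beta)$, and let $W=P(\theta)U$. Then $F\in W$, and $W\cong H$ by Lemma 4.

The space $W$ has exponents at least $\rho(\tau)$ at every point $\tau$. Only $\tau=1$ needs comment. There $W\subset\mathcal N_s$, and $W$ contains $r-1$ independent holomorphic functions. This gives the claim unless $s$ is a positive integer. In that case $W\subset\mathcal O_0$ and $0\ne(M_1-1)W\subset z^s\mathcal O$, which gives it again.

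**The pulled-back space.** Let $\varphi$ be admissible, and put
$$
W'=\{(w\circ\varphi)/A:\ w\in W\}.
$$
At an ordinary point $c$, the monodromy of $W\circ\varphi$ is scalar by (5), and the scalar is $e^{2\pi i\mu_c}$. So the elements of $W'$ are single-valued near $c$. By the choice of $\mu_c$ they lie in $\mathcal O[\log z]$. Hence they are holomorphic at $c$.

Thus $W'$ is a representation of $\Pi$; write $M'_\tau$ for its local monodromies. It has exponents at least $(1-\beta_i')$ at $0$ and at least $(\alpha_i')$ at $\infty$. These determine the eigenvalues of $M_0'$ and $M_\infty'$. By the choice of $\mu_1$, we have $\operatorname{rank}(M_1'-1)\le1$.

If $H$ is Lie-irreducible, then $W'$ is irreducible, because loops in the $x$-sphere map onto a subgroup of finite index in $\Pi$. Since $r\ge2$, we get $M_1'\neq1$, and $\alpha',\beta'$ are disjoint by (H2). This proves the last assertion of Theorem 1(b).

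From now on assume only that $\alpha',\beta'$ are disjoint. Then $M_1'\ne1$, so $\varphi(1)\in\{0,1,\infty\}$. By (H2) there is an isomorphism $T$ from the solution space $E'$ of $L(\alpha';\beta')$ onto $W'$. Comparing determinants of the monodromy at $1$ gives $D\in\mathbb Z$.

**Behaviour at $x=1$.** We verify condition 2 of Lemma 4 with $\sigma=s'$.

Suppose first that $\varphi(1)=1$. Then $\mu_1=0$ and $s'=e_1s$. Since $M_1'\ne1$, the number $s'$ is an integer only if $s$ is. Composition with $\varphi$ therefore maps $\mathcal O$ into $\mathcal O$ and $\mathcal N_s$ into $\mathcal N_{s'}$, as required.

Suppose next that $\varphi(1)\in\{0,\infty\}$. Let $\rho_1,\dots,\rho_{r-1}$ be the linked exponents. They are pairwise incongruent, so $W$ contains independent elements $w_i\in z^{\rho_i}\mathcal O$. These give $r-1$ elements of $W'$ holomorphic at $1$. For the last basis element $w_*$ there are two cases.

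- If $\rho_*$ is incongruent to every $\rho_i$, take $w_*\in z^{\rho_*}\mathcal O$. Its image lies in $z^{s'}\mathcal O\subset\mathcal N_{s'}$.
- If, say, $\rho_*\equiv\rho_1$, take $w_*\in z^{\min(\rho_1,\rho_*)}\mathcal O+z^{\max(\rho_1,\rho_*)}\mathcal O\log z$. Put $j=e_1\rho_1-\mu_1\in\mathbb Z_{\ge0}$. The image of $w_*$ lies in $z^{\min(j,s')}\mathcal O+z^{\max(j,s')}\mathcal O\log z$, which is contained in $\mathcal N_{s'}$.

Lemma 4 now gives $T=Q(\theta)$, where $\theta=x\,d/dx$ and $0\le\deg Q\le D$.

**The identity.** We have $\beta_1'=1$, so no $\alpha_i'$ is an integer. Suppose that $\beta_i'\in\mathbb Z$. Then $\beta_i\in\mathbb Z$, since otherwise the cyclic operator $M_0'$ would have two independent fixed vectors. Hence $\beta_i\ge1$ and $\beta_i'\ge1$.

So $F(\alpha';\beta'|1|x)$ is defined, and it spans the fixed line of the monodromy at $0$ in $E'$. The function $F(\varphi)/A$ spans the corresponding line in $W'$. Rescaling $Q$ gives (3).

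**The degree.** Let $s'\notin\mathbb Z$. By Lemma 4, $\deg Q=D$ exactly when $W$ contains $z^{\rho_*}$ times a unit at the point $\varphi(1)$. If $\varphi(1)=1$, this holds because $\deg P=N$. At $0$ and at $\infty$, the operator $P(\theta)$ multiplies the leading coefficient of the Frobenius solution with exponent $\rho_*$ by $P(\rho_*)$ and $P(-\rho_*)$ respectively. This proves Theorem 1(a). ∎

*Proof of Corollary 3.* In each row $S=\frac12+k$, and Table 1 shows that $\varphi$ is admissible. In (A3), choose $\rho_*$ to be $\alpha_3$ or $1-\beta_3$. Then:

- $\mu_c=a$ at each finite pole of $\varphi$;
- $\mu_c=0$ at each zero $c\ne0,\infty$ of $\varphi$;
- $\mu_c=\min(0,2s)=-\nu$ at each double zero of $1-\varphi$.

All other $\mu_c$ vanish. Substituting in (2) gives the tabulated data.

Both disjointness conditions hold in row 9. In the other rows they hold for a dense set of values of the free parameters. For those values Theorem 1(a) gives (3), with $Q$ as in (4). Each coefficient of this identity is continuous in the parameters on the stated domain, so it holds throughout. ∎

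## 6. The monodromy of an arbitrary hypergeometric series

Let $V(F)$ be the span of all analytic continuations of $F$. This representation of $\Pi$ can be reducible, for example when a lower parameter exceeds an upper one by a positive integer.

**Lemma 5.** Let $F=F(\mathbf a;\mathbf b|P|t)$ have rank $r$, and put $V=V(F)$.

(i) On $V$ we have $\operatorname{rank}(M_1-1)\le1$. If $r\ge1$, then $H$ occurs exactly once as a composition factor of $V$. All other composition factors are Kummer characters.

(ii) If $r\ge1$, then $F$ is a cyclic vector for $M_\infty$ on $V$.

(iii) If $\dim V=r\ge1$, then $F=F(\alpha;\beta|P_1|t)$ for some polynomial $P_1$ and some representatives $\alpha,\beta$ of the core.

*Proof.* (i) Let $X$ be the solution space of $L(\mathbf a;\mathbf b)$. By (H1), at most one composition factor of $X$ has $M_1\ne1$. Every other factor is a Kummer character, and contributes the same eigenvalue to $M_0^{-1}$ and $M_\infty$. By (H2), the exceptional factor exists exactly when $r\ge1$, and it is then $H$.

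Let $F_0=F(\mathbf a;\mathbf b|1|t)$ and $V_0=V(F_0)\subset X$. Suppose that $r\ge1$ and that $H$ is not a factor of $V_0$. Then $M_1\ne1$ on $X/V_0$, so the line $(M_1-1)X$ is not contained in $V_0$. Hence $M_1=1$ on $V_0$.

Then $F_0$ is single-valued, so it is rational, with no finite pole except $t=1$. Its coefficients eventually agree with a nonzero polynomial $R(n)$. Thus
$$
\frac{\prod(n+a_i)}{\prod(n+b_i)}=\frac{R(n+1)}{R(n)},
$$
which forces $r=0$, a contradiction.

Finally, $V=P(\theta)V_0$, and $M_1=1$ on the kernel of $P(\theta)$. So the factor $H$ survives in $V$.

(ii) The operator $M_\infty^{-1}-M_0=M_0(M_1-1)$ has a line $\ell$ as its image. We have $M_0F=F$. Also $M_\infty F\ne F$, since otherwise $V$ would be trivial. Hence the span $Y$ of the vectors $M_\infty^jF$ contains $\ell$. It follows that $M_0Y\subset M_\infty^{-1}Y+\ell=Y$. So $Y$ is $\Pi$-stable, and $Y=V$.

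(iii) Put
$$
K(u)=P(u)\prod_{i\ge1}\Gamma(a_i+u)\Big/\prod_{i\ge2}\Gamma(b_i+u).
$$
Up to a constant, $F$ is the Mellin–Barnes integral of $K(u)\Gamma(-u)(-t)^u$. For $t<-1$ this integral is the sum of the residues at the poles of $K$ [DLMF, §§16.5, 16.17]. A pole of order $j$ at $u_0$ contributes $(-t)^{u_0}$ times a polynomial in $\log(-t)$ of degree exactly $j-1$.

For $\kappa\in\mathbb C/\mathbb Z$, let $m_\kappa\ge0$ be the largest order of a pole of $K$ in the class $-\kappa$. The minimal polynomial of $M_\infty$ on $F$ then has degree $\sum m_\kappa$. By (ii), $\sum m_\kappa=\dim V=r$.

Let $g_\kappa=\#\{i:a_i\in\kappa\}-\#\{i:b_i\in\kappa\}$, so that $\sum\max(g_\kappa,0)=r$. Far to the left in the class $-\kappa$, the pole order of $K$ is $g_\kappa$ if $\kappa\ne0$, and $g_0+1$ if $\kappa=0$. A negative order here means a zero. Comparing the two sums gives
$$
m_\kappa=\max(g_\kappa,0)\quad\text{for all }\kappa,\qquad g_0<0.
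$$

Since $g_0<0$, we may choose representatives of the core with $\beta_1=1$. Choose the $\alpha_i$ with very negative real parts, and $\beta_2,\dots,\beta_r$ with very positive real parts. The function
$$
P_1(u)=K(u)\prod_{i\ge2}\Gamma(\beta_i+u)\Big/\prod_{i\ge1}\Gamma(\alpha_i+u)
$$
is rational, because its gamma factors pair off modulo $\mathbb Z$.

In a class with $g_\kappa>0$, the zeros of $1/\prod\Gamma(\alpha_i+u)$ cancel all the poles of $K$. In the other classes $K$ has no poles, and its zeros far to the left cancel the poles of $\prod_{i\ge2}\Gamma(\beta_i+u)$. So $P_1$ is a polynomial. The coefficients of $F$ are proportional to $K(n)/n!$, so rescaling $P_1$ proves (iii). ∎

**Lemma 6.** Let $F$ be Lie-irreducible of rank $r\ge2$, and suppose that (1) holds. Then $\varphi$ is admissible for the core of $F$. If $\varphi$ has a simple zero on $\mathbb P^1$, then (5) holds on all of $V(F)$.

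*Proof.* Remove from the $x$-sphere a finite set containing $0,1,\infty$, their preimages under $\varphi$, and the zeros and singularities of $A$. The fundamental group of the complement maps under $\varphi$ onto a subgroup $G$ of finite index in $\Pi$. Let $G_0\subset G$ be a normal subgroup of $\Pi$ of finite index.

As a $G_0$-module, $V=V(F)$ has one composition factor of dimension $r$, and all the others have dimension 1. Let $V_{\min}$ be the intersection of all $G_0$-submodules that have the $r$-dimensional factor. Since that factor has multiplicity one, $V_{\min}$ has it too. Since $G_0$ is normal, $V_{\min}$ is $\Pi$-stable.

Let $V_1$ be the span of $GF$. If $V_1$ had only one-dimensional $G_0$-factors, so would $V=\sum_{g\in\Pi}gV_1$. Hence $V_{\min}\subset V_1$.

By analytic continuation of (1), the map $w\mapsto(w\circ\varphi)/A$ is a bijection from $V_1$ to $V(\tilde F)$. It respects monodromy up to the scalar monodromy of $A$. Now $V(\tilde F)$ has trivial monodromy at ordinary points, and $\operatorname{rank}(M_1-1)\le1$ on it. So (5) holds on $V_1$, with each operator replaced by the conjugate that represents a small loop around the point concerned.

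These properties pass to the subquotient $H$. Hence $\varphi$ is admissible.

The line $(M_1-1)V$ lies in $V_{\min}$, since $M_1\neq1$ there. So $\Pi$ acts on $V/V_{\min}$ through its quotient $\pi_1(\mathbb C^*)=\mathbb Z$. If $\varphi$ has a simple zero, then $G$ maps onto this quotient. In that case $V_1$ is $\Pi$-stable, and so $V_1=V$. ∎

Lemma 6 and Section 5 together prove Theorem 1(b).

## 7. Proof of Theorem 2

**Proposition 7.** Let $H$ be Lie-irreducible of rank $r\ge3$. Let $\varphi$ be admissible, of degree $d\ge2$, with $\varphi(0)=0$. Then $r=3$, $S\in\frac12+\mathbb Z$, and $\varphi$ appears in Table 1 with its condition satisfied.

*Proof.* Pull $H$ back along $\varphi$, and twist by a character that removes the scalars in (5). As in Section 5, the result is an irreducible representation of $\Pi$ with $\operatorname{rank}(M_1'-1)=1$. With (H2) and $r\ge3$, this gives two facts.

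- **(F1)** The operators $M_{\varphi(0)}^{e_0}$ and $M_{\varphi(\infty)}^{e_\infty}$ are cyclic. In particular $\varphi(\infty)\in\{0,\infty\}$.
- **(F2)** The operator $M_{\varphi(1)}^{e_1}$ is neither scalar nor cyclic. In particular $\varphi(1)\in\{0,1,\infty\}$, and $e_1\ge2$ if $\varphi(1)\ne1$.

Let $q_\tau$ be the order of $M_\tau$ modulo scalars, with the convention $1/\infty=0$. Then $q_1\ge2$, and $q_0,q_\infty\ge3$ by (H3). Moreover
$$
\chi:=1-\frac1{q_0}-\frac1{q_1}-\frac1{q_\infty}>0.
$$
Otherwise the projective monodromy group would be a quotient of a spherical or Euclidean triangle group. The monodromy group would then be virtually solvable. By the Lie–Kolchin theorem, a subgroup of finite index would fix a line.

For $\tau\in\{0,1,\infty\}$, let $h_\tau$ be the sum of the $e_c$ over those $c\in\{0,1,\infty\}$ with $\varphi(c)=\tau$. Let $n_\tau$ be the number of ordinary points over $\tau$. Each such ordinary point has index divisible by $q_\tau$. By the Riemann–Hurwitz formula, the three fibres contain at least $d+2$ points. Therefore
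$$
n_\tau\le\frac{d-h_\tau}{q_\tau},\qquad n_0+n_1+n_\infty\ge d-1.\tag{6}
$$
We record the ramification of $\varphi$ as [indices over $0$ | over $1$ | over $\infty$].

**Case I: $\varphi(1)=1$.**

If $\varphi(\infty)=\infty$, then every $h_\tau\ge1$, and (6) gives $d-1\le(d-1)(1-\chi)$. This is false. So $h_0\ge2$, $h_1\ge1$, $h_\infty=0$, and $d\ge q_\infty\ge3$.

If $n_0=0$, then $d-1\le(d-1)/2+d/3$, so $d=3$. The pattern is $[1,2\,|\,1,2\,|\,3]$, as in rows 3a and 3b.

If $n_0\ge1$, then $d-1\ge q_0+1$, and (6) gives
$$
(d-1)\chi\le\frac1{q_\infty}-\frac1{q_0}.\tag{7}
$$
Hence $q_0>q_\infty$ and
$$
(q_0+1)\Bigl(1-\frac1{q_1}-\frac1{q_\infty}\Bigr)\le1+\frac1{q_\infty}.
$$
The left side is at least $3/2$ if $q_\infty\ge4$. It is at least $5/3$ if $q_\infty=3$ and $q_1\ge3$. Both are impossible.

So $(q_1,q_\infty)=(2,3)$ and $q_0\le7$. Since $\chi>0$, we have $q_0=7$. Now (7) gives $d\le9$, so $d=9$. The pattern is $[1,1,7\,|\,1,2,2,2,2\,|\,3,3,3]$, as in row 9.

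**Case II: $\varphi(1)=u$, where $\{u,v\}=\{0,\infty\}$.**

Here $h_1=0$, $h_u\ge2$ and $h_u+h_v\ge4$. Put $\kappa=1-1/q_1-1/q_v$.

*Subcase IIa: $n_u=0$.*

If also $n_v=0$, then $d-1\le d/2$. So $d=2$, $e_1=2$ and $v=0$, as in row 2.

Otherwise $d\ge h_v+3$, while (6) gives $d\le6-2h_v$. So $h_v\le1$.

Let $h_v=1$. Then $d=4$, the indices over $v$ are $1,3$, and those over $1$ are $2,2$. The indices over $u$ are $e_1$ and $4-e_1$. They are unequal by (F1) and (F2), so $e_1=3$. The two choices of $u$ give the patterns of rows 4a and 4b.

Let $h_v=0$. Then $u=0$, $d\ge4$ and $d\kappa\le1$. Both $q_1$ and $q_v$ divide $d$. There are two possibilities.

- $(q_1,q_v,d)=(2,4,4)$. The pattern is $[1,1,2\,|\,2,2\,|\,4]$, as in row 4c.
- $(q_1,q_v,d)=(2,3,6)$. By (6) there are two triple poles, and three double points over $1$. So $\varphi^{-1}([1,\infty])$ is a connected trivalent plane graph with two vertices. Its face degrees are the indices over $0$. The graph is either the theta graph, with faces $2,2,2$, or the dumbbell, with faces $1,1,4$. The first contradicts (F1) and (F2). The second is the pattern of row 6.

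*Subcase IIb: $n_u\ge1$.* We show that this cannot occur.

The order $q_u$ is now finite. By (A3), two distinct eigenvalues of $M_u$ have the same $e_1$-th power. They also have the same $q_u$-th power, so $\gcd(e_1,q_u)>1$. But $q_u\nmid e_1$ by (F2). Hence $q_u$ is composite.

From (6) we get $d\chi+h_u/q_u+h_v/q_v\le1$. Since $d\ge h_u+q_u$, this gives
$$
(h_u+q_u)\kappa+\frac{h_v}{q_v}\le2.\tag{8}
$$
As $h_u+q_u\ge6$, we have $\kappa\le1/3$. If $\kappa=1/3$, then $h_u=2$, $h_v\ge2$ and $q_v<\infty$, which contradicts (8). So $q_1=2$ and $q_v\in\{3,4,5\}$.

- If $q_v=5$, the left side of (8) is at least $6\cdot\frac3{10}+\frac25>2$.
- If $q_v=4$, then $q_u>4$ because $\chi>0$. The left side is $(h_u+h_v+q_u)/4>2$.
- If $q_v=3$, then $q_u\ge8$, being composite and greater than 6. Now (8) reads $h_u+2h_v+q_u\le12$. So $h_v=0$, $h_u=4$, $u=0$ and $e_1=2$. By (F2), $M_0^2$ is not cyclic. However, $q_1=2$ and $q_\infty=3$, so the map of row 3a is admissible for $H$. That map has a double zero at $\infty$, so (F1) applied to it shows that $M_0^2$ is cyclic. This is a contradiction.

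**The pattern determines the map.**

In each pattern found, the three fibres contain exactly $d+2$ points, so $\varphi$ is unramified elsewhere. Such a map is determined, up to a Möbius change of $x$, by the plane graph $\varphi^{-1}([1,\infty])$ [LZ, Ch. 2]. The vertices of this graph are the poles, and its faces correspond to the zeros. A simple point over $1$ is the free end of a half-edge.

Each pattern allows only one graph:

| Rows | Graph |
|---|---|
| 2 | a loop |
| 3a, 3b | a loop with a half-edge |
| 4a, 4b | a loop with a pendant edge |
| 4c | a figure eight |
| 6 | a dumbbell |
| 9 | two loops, each joined to a middle vertex that carries a half-edge |

For row 9, the two faces of degree 1 force two loops at different vertices, and connectedness forces the rest.

The pattern also fixes the positions of $0,1,\infty$, except that in rows 2, 4c, 6 and 9 the two simple zeros may be exchanged. This exchange is $x\mapsto1/x$. It fixes the first three of these maps and interchanges the two maps of row 9. The factorizations in Table 1 show that the listed maps have the required patterns.

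**The parameters.**

Every pattern has either an ordinary point of index 3 over $0$ or $\infty$, or has $e_1=2$ with $\varphi(1)\in\{0,\infty\}$. So (A1) or (A3) gives $r\le3$. Every pattern has an ordinary double point over $1$, so (A2) gives $S\in\frac12+\mathbb Z$. The last column of Table 1 restates (A1) and (A3). ∎

*Proof of Theorem 2.* Conditions 1–3 imply admissibility, so they are sufficient by Theorem 1.

Conversely, suppose that (1) holds. Lemma 6 and Proposition 7 give $r=3$ and conditions 2 and 3. Every map in Table 1 has a simple zero, so (5) holds on $V=V(F)$. By Lemma 5(ii), $M_\infty$ is cyclic on $V$. We show that $\dim V=3$.

In rows 3a, 3b, 4a, 6 and 9 there is an ordinary triple pole. So $M_\infty^3$ is scalar on $V$, and $\dim V\le3$ by (H3).

In row 2, $M_\infty^2$ has an eigenspace of codimension at most 1. Again $\dim V\le3$ by (H3).

In rows 4b and 4c, suppose that $\dim V>3$. Then $V$ has a Kummer factor. Twist $V$ by the inverse of this character, which preserves (5) and the irreducibility of $H$. Now $V$ has a trivial factor, so every scalar operator in (5) is the identity.

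For some $\lambda$, the operator $M_{\varphi(1)}^{e_1}-\lambda$ has rank at most 1 on $V$. It is nonzero on $H$ by (F2), so it vanishes on the trivial factor. Hence $\lambda=1$. On the twisted $H$, (H3) now gives the following.

- In row 4b, the eigenvalues of $M_0$ are all three cube roots of unity. Also $M_\infty$ has a cube root of unity as an eigenvalue.
- In row 4c, the eigenvalues of $M_\infty$ are three distinct fourth roots of unity. Also $M_0$ has both $1$ and $-1$ as eigenvalues.

In each case $M_0^{-1}$ and $M_\infty$ share an eigenvalue, which contradicts (H2).

So $\dim V=3$, and Lemma 5(iii) gives condition 1. By the proof of Lemma 6, $V(\tilde F)$ is then irreducible of dimension 3. Lemma 5(i) and (iii) show that $\tilde F$ is a weighted ${}_3F_2$ too. ∎

## 8. Sharpness

**Every row occurs.** Suppose that $H$ has rank 3 and is not Lie-irreducible. By Clifford's theorem, its monodromy group is either finite modulo scalars or permutes three independent lines transitively.

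In the second case $M_1$, which has a repeated eigenvalue, cannot act as a 3-cycle. So one of $M_0,M_\infty$ acts as a 3-cycle, and the other as a 3-cycle or a transposition. Hence one of $\alpha,\beta$ is 3-linked, and the other is 3-linked or has two 2-linked entries. This does not happen in row 9 of Corollary 3, nor for generic parameters in the other rows.

It remains to exclude groups that are finite modulo scalars. Outside row 9, generic parameters give an irrational difference between two $\alpha_i$ or two $\beta_i$, so $M_0$ or $M_\infty$ has infinite order modulo scalars. In row 9 all determinants are roots of unity of bounded order, so such a group would be finite. But a finite monodromy group requires $\alpha$ and $\beta$ to interlace modulo $\mathbb Z$ [BH, Theorem 4.8]. The triples $(\frac1{42},\frac{15}{42},\frac{29}{42})$ and $(\frac57,\frac67,1)$ do not interlace.

So all nine maps occur in Theorem 2.

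**Lie-irreducibility is needed.** For $r\ge2$, Lagrange inversion gives the classical identity
$$
\sum_{n\ge0}\frac{(a)_{rn}}{n!\,(a+1)_{(r-1)n}}\bigl(x(1-x)^{r-1}\bigr)^n=(1-x)^{-a}.
$$
For generic $a$, after rescaling the argument, this is a transformation of degree $r$ of a series of rank $r$. So without the hypothesis neither the rank nor the degree is bounded. Transformations of such degenerate series are not classified here.
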